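\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Op}{Op}

\title{Integrability as an Obstruction to Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Poisson manifold is integrable if it is the base of a symplectic groupoid. This has long been expected to be necessary for quantization, yet some nonintegrable Poisson manifolds have strict deformation quantizations of infinite order. Here, I prove that second order strict deformation quantizations of arbitrary Poisson manifolds obey a Bohr--Sommerfeld rule, and deduce that a Poisson manifold is integrable whenever it can be quantized with level spacing of order $\hbar$. For linear Poisson structures I also prove the converse: a Lie algebroid is integrable if and only if its dual can be quantized in this way.
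\end{abstract}

\maketitle

\section{Introduction}
The symplectic groupoids of Karasev \cite{kar}, Weinstein \cite{wei} and Zakrzewski \cite{zak} were invented as a route to quantization. A Poisson manifold $M$ should be the base of such a groupoid, and the quantum algebra should be some kind of convolution algebra; see \cite{haw2} for a recipe. The model case is the dual of the Lie algebroid of a Lie groupoid, which Landsman and Ramazan \cite{l-r} quantized using the groupoid C*-algebra.

The groupoid need not exist. There are Lie algebroids that do not come from any Lie groupoid \cite{a-m}, and there are nonintegrable Poisson structures already on $S^2\times\R$. Crainic and Fernandes \cite{c-f1,c-f2} found the exact obstruction. It concerns $2$-spheres in the symplectic leaves, and the rate at which their areas change from leaf to leaf.

Whether this obstructs quantization itself, and not just one method, is a different question. Formal deformation quantization is blind to it \cite{kon}, and so are the strict quantizations constructed by Li \cite{li}. Rieffel \cite[Questions 9 and 10]{rie} asked what obstructions to strict deformation quantization there are. Hawkins \cite{haw1} found one by requiring the product to have an expansion to second order in $\hbar$. He showed that the symplectic sphere can then be quantized only for an asymptotically discrete set of values of $\hbar$. Related results for the sphere and the torus are in \cite{i-k-p}.

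Expansions alone will not detect integrability. Section~\ref{Example} describes a nonintegrable Poisson manifold with a quantization of infinite order, in which $\hbar$ ranges over an interval. That example does have a visible defect. In the standard examples, the gaps in the spectrum of a Casimir function $f$ are at most a fixed multiple of $\hbar\abs{df}$. In that example there is no such bound. I will say that a quantization with such a bound has \emph{Planck resolution}.

The main result is that this defect is unavoidable: \emph{a Poisson manifold that has a second order strict deformation quantization with Planck resolution is integrable} (Theorem~\ref{Integrable}). The manifold may be noncompact and the Poisson structure may have arbitrary singularities. The set of values of $\hbar$ is arbitrary, and no trace, polarization, or integral formula is assumed.

This follows from a result that needs no new axiom (Theorem~\ref{BS}). If $h$ is the area of a family of spheres in the leaves, then in any second order quantization, the spectrum of the quantized $h$ clusters along an arithmetic progression of step $2\pi\hbar$.

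Planck resolution is automatic if the quantized observables look like semiclassical pseudodifferential operators on small pieces of a symplectic realization. Every Poisson manifold has such pieces, but only for an integrable one can they be part of a second order quantization (Corollary~\ref{PsiDO}). For linear Poisson structures the obstruction is complete: \emph{a Lie algebroid is integrable if and only if its dual has a second order quantization with Planck resolution} (Theorem~\ref{Algebroid}). So the theorem of Landsman and Ramazan has a converse. I do not prove existence for general integrable Poisson manifolds.

Several of the ideas have precedents. Quantization conditions on symplectic leaves are central to the asymptotic constructions of Karasev and Maslov \cite{k-m}. Star products given by Fourier integral operators are tied to local symplectic groupoids \cite{cab,c-l}, and Cabrera and Fernandes have argued in lectures that suitable products of this kind should force integrability. The quantization of Hamiltonian paths that I use is modeled on the one studied for Toeplitz operators in \cite{c-p}, and the action of a Hamiltonian loop goes back to \cite{wei2}. Lemma~\ref{Oscillator} is a localized relative of the ladder arguments in \cite{haw1,i-k-p}.

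Section~\ref{Definitions} gives the definitions. Section~\ref{Monodromy} recalls the integrability criterion and reduces it to regular points. Section~\ref{Example} is motivational. Section~\ref{General} contains the operator theory, and Section~\ref{Obstruction} proves the obstruction. Section~\ref{Converse} treats pseudodifferential quantizations and Lie algebroids.

\subsection{Notation}
Throughout, $M$ is a Poisson manifold and $\D:=C^\infty_c(M)$. Lengths of covectors refer to some fixed Riemannian metric.

Hamiltonian vector fields are defined by $X_Hg=\{g,H\}$, and $\sharp:T^*M\to TM$ by $\sharp\,dH=X_H$. On a leaf, $\omega(X_H,\cdot\,)=dH$. In Darboux coordinates, $\{q_j,p_j\}=1$ and $\omega=\sum dq_j\wedge dp_j$. A function $f$ is \emph{a Casimir near $x$} if $X_f$ vanishes on a neighborhood of $x$. A point is \emph{regular} if the rank of $\sharp$ is constant near it. Regular points are dense.

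The symbols $O(\hbar^n)$ and $o(\hbar^n)$ refer to norms as $\hbar\to0$. I usually write $Q$ for $Q_\hbar$.

\section{Definitions of Quantization}
\label{Definitions}
\begin{definition}
An \emph{order $n$ strict deformation quantization} of $M$ (for $n\geq1$) consists of a locally compact set $I\subseteq[0,\infty)$ with $0\in I$ an accumulation point, a continuous field of C*-algebras $A$ over $I$ with $A_0=C_0(M)$, and a $*$-linear map $Q:\D\to\Gamma(I,A)$, such that:
\begin{enumerate}
\item $Q_0$ is the inclusion, and each $Q_\hbar$ is continuous for the usual topology of $\D$;
\item there are bidifferential operators $C_j$ with $C_1(f,g)-C_1(g,f)=\{f,g\}$ and
\begin{equation}\label{order}
Q(f)Q(g)=Q\Bigl(fg+\sum_{j=1}^n(i\hbar)^jC_j(f,g)\Bigr)+o(\hbar^n).
\end{equation}
\end{enumerate}
It has \emph{infinite order} if this holds for all $n$.
\end{definition}
This is the definition of \cite{haw1}, for the algebra $\D$, with two customary regularity conditions added: the $Q_\hbar$ are continuous and the $C_j$ are bidifferential.

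For a second order quantization,
\begin{equation}\label{Dirac}
[Q(f),Q(g)]=i\hbar\,Q(\{f,g\})+i\hbar^2Q(B(f,g))+o(\hbar^2),
\end{equation}
where $B(f,g):=iC_2(f,g)-iC_2(g,f)$. Since $\norm{Q(f)}\to\sup\abs f$, taking adjoints shows that $B$ is real on real functions.

These estimates are uniform in the following sense. Let $\hbar$ run through a sequence tending to $0$. The functions supported in a given compact set form a Fr\'echet space. By the Banach--Steinhaus theorem, the maps $Q_\hbar$ are equicontinuous on it, and so are the remainders in \eqref{order} divided by $\hbar^n$. So the estimates are uniform when $f$ and $g$ depend continuously on parameters in a compact set. I will use this without further comment.

It is convenient to adjoin units. Let $M^+:=M\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $M$ is compact. Let $\D^+$ be spanned by $\D$ and the constant function $1$ on $M^+$, and extend $Q_\hbar$ to a unital map into the unitization $A_\hbar^+$. Then $Q(f)Q(g)=Q(fg)+O(\hbar)$ and \eqref{Dirac} still hold, with $B(1,\cdot\,)=0$. For real $v\in\D^+$, continuity of the field gives
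\begin{equation}\label{positive}
Q(v)\geq\min v-o(1).
\end{equation}

To discuss spectra near a point, I will use states.
\begin{definition}
A family of states $\varrho_\hbar$ of $A^+_\hbar$, defined for $\hbar$ in a sequence tending to $0$, is \emph{concentrated at $x\in M$} if $\varrho_\hbar(Q(g))\to g(x)$ for all $g\in\D$.

Let $f\in\D$ be real and a Casimir near $x$. Its \emph{level spacing} $\delta(f,x)\in[0,\infty]$ is the infimum of the numbers $\delta>0$ with the following property. For every real function $\lambda(\hbar)=f(x)+O(\hbar)$, there is a family of states concentrated at $x$ with
\[
\varrho_\hbar\bigl([Q(f)-\lambda(\hbar)]^2\bigr)\leq\bigl(\tfrac12\delta\hbar\bigr)^2 .
\]
\end{definition}
For example, if the spectrum of $Q(f)$ near $x$ is an arithmetic progression of step $\delta\hbar$, then the level spacing is $\delta$. Rescaling $f$ rescales its level spacing, so the natural comparison is with $\abs{df_x}$.

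\begin{definition}
A quantization has \emph{Planck resolution} if for each compact $K\subseteq M$ there is a constant $C$ such that
\[
\delta(f,x)\leq C\abs{df_x}
\]
whenever $x\in K$, $f\in\D$ is real and a Casimir near $x$, and $df_x\neq0$.
\end{definition}
This says that the quantum system misses no range of Casimir values wider than a multiple of $\hbar$. For $\mathfrak{su}(2)^*$, it is the fact that the allowed values of the total spin are evenly spaced. On a symplectic manifold the condition is vacuous.

\section{Monodromy}
\label{Monodromy}
A \emph{cotangent path} is a path $\xi(t)\in T^*_{\gamma(t)}M$ with $\sharp\,\xi=\dot\gamma$. Crainic and Fernandes define a homotopy relation on these paths, under which the endpoints of $\gamma$ are fixed. The kernel $\mathfrak g_x$ of $\sharp$ at $x$ is a Lie algebra. The \emph{monodromy group} $N_x$ consists of those elements of its center that, as constant paths, are homotopic to the zero path.

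I will use three results about this.
\begin{enumerate}
\item[(M1)] $M$ is integrable if and only if, over each compact subset, the lengths of the nonzero elements of the groups $N_x$ have a positive lower bound \cite[Thm.~4.1]{c-f1}. As usual, the groupoid may be non-Hausdorff.
\item[(M2)] The homotopy classes are the leaves of a foliation of codimension $2\dim M$ on the Banach manifold of cotangent paths. For any local connection on $T^*M$, the map taking a covector to its geodesic is transverse to this foliation near the zero section \cite[\S4]{c-f1}.
\item[(M3)] Let $x$ be regular, so that $\mathfrak g_x$ is abelian. A $2$-sphere $\sigma$ in the leaf, based at $x$, extends to a smooth family of spheres $\sigma_y$, based at nearby points $y$ and lying in their leaves. The \emph{area function}
\[
S_\sigma(y):=\int_{S^2}\sigma_y^*\omega
\]
is a Casimir near $x$, whose germ does not depend on the extension. The group $N_x$ is the set of all the differentials $dS_\sigma(x)$ \cite{a-h,c-f2}.
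\end{enumerate}

Monodromy at singular points is harder to describe, but it can be avoided.
\begin{lem}\label{Regular}
If $M$ is not integrable, then some compact set contains regular points $y$ with arbitrarily short nonzero elements of $N_y$.
\end{lem}
\begin{proof}
By (M1), there is a point $x_0$ such that every neighborhood $V$ of $0_{x_0}$ in $T^*M$ contains a nonzero element $\xi$ of some $N_x$.

Take coordinates on a ball around $x_0$, and use their flat connection. The geodesic of a covector with components $v$ has constant components $v$, and its base curve solves $\dot\gamma=\sharp_\gamma v$. Take $V$ open and so small that these curves stay in the ball for $0\leq t\leq1$, the geodesics form a transversal as in (M2), and the vector fields $\sharp\,v$ have Lipschitz constant at most $\frac12$.

The geodesics of $0_x$ and $\xi$ are constant paths, and they lie in the same leaf of the foliation. Holonomy along that leaf gives a continuous map $y\mapsto\eta(y)\in V$, defined near $x$, such that $\eta(x)=\xi$ and the geodesic of $\eta(y)$ is homotopic to the zero path at $y$. In particular, its base curve $\gamma$ is a loop at $y$. The mean of $\dot\gamma$ is therefore $0$, so
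\[
\max\abs{\dot\gamma}\leq\max_{t,t'}\abs{\dot\gamma(t)-\dot\gamma(t')}\leq\tfrac12\max\abs{\dot\gamma}.
\]
Thus $\gamma$ is constant and $\eta(y)\in\mathfrak g_y$.

Choose $y$ regular and close enough to $x$ that $\eta(y)\neq0$. Then $\mathfrak g_y$ is abelian, so $\eta(y)\in N_y\cap V$. Finally, $V$ can be taken arbitrarily small.
\end{proof}

\section{An Example}
\label{Example}
Give $S^2$ the round symplectic form of area $2\pi$. The Berezin--Toeplitz maps $T_N$ take functions on $S^2$ to matrices of size $N+1$. They satisfy $\norm{T_N(f)}\to\sup\abs f$, and \eqref{order} holds to all orders with $1/N$ in place of $\hbar$ \cite{b-m-s,k-s}.

Let $J$ be an open interval, with coordinate $u$, and let $\alpha:J\to(0,\infty)$ be a smooth increasing bijection. Let $M=S^2\times J$, with the leaf over $u$ scaled to have area $2\pi\alpha(u)$. By (M3), the monodromy groups are
\[
N_x=2\pi\Z\,\alpha'(u)\,du .
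\]
So $M$ is integrable exactly when $\alpha'$ never vanishes.

Nevertheless, $M$ can always be quantized. For $0<\hbar\leq1$, define
\begin{equation}\label{sum}
Q_\hbar(f):=\bigoplus_{N\geq1}T_N\bigl[f\bigl(\,\cdot\,,\alpha^{-1}(N\hbar)\bigr)\bigr].
\end{equation}
On the $N$'th summand, $1/N=\hbar/\alpha(u)$. So \eqref{order} holds to all orders, with the coefficients of the sphere divided by $\alpha(u)^j$. This map is norm continuous in $\hbar>0$. The points $\alpha^{-1}(N\hbar)$ become dense as $\hbar\to0$, so $\norm{Q_\hbar(f)}\to\sup\abs f$. This is therefore a strict deformation quantization of infinite order over $[0,1]$.

The Casimir $u$ has spectrum $\{\alpha^{-1}(N\hbar)\}$, and so its level spacing is $1/\alpha'(u)$. For $\alpha(u)=1+u^3$ on $(-1,\infty)$, this is unbounded near $u=0$. In this family, Planck resolution holds exactly when $M$ is integrable.

The reason is that the area $2\pi\alpha$ only takes values in $2\pi\hbar\Z$. Where the area varies slowly, those leaves are far apart. The task is to see this for a quantization about which nothing is known except \eqref{order}.

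\section{General Results}
\label{General}
In this section and the next, fix a second order strict deformation quantization of $M$. Let $A^+_\hbar$ act in its universal representation, so that every state is a vector state.

A bounded family of vectors $\psi$ is \emph{concentrated at $x$} if $Q(g)\psi=g(x)\psi+o(1)$ for all $g\in\D$. Since $Q(g)^*Q(g)=Q(\abs g^2)+o(1)$, states concentrated at $x$ are given by such vectors. For families of unitaries, write
\[
U\sim_xU'
\]
if there is a constant $\mu$, with $\abs\mu=1$, such that $U\psi=\mu\,U'\psi+o(1)$ for every $\psi$ concentrated at $x$. The constant must not depend on the sequence of values of $\hbar$.

By a \emph{Hamiltonian} I mean a real, smooth, compactly supported function $H_t(y)$ on $[0,1]\times M$. It has a flow $\varphi^H_t$, and a unitary evolution defined by
\[
i\hbar\,\partial_tU^H_t=Q(H_t)U^H_t,\qquad U^H_0=1 .
\]
Write $U^H:=U^H_1$. The first lemma is the usual Egorov theorem.

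\begin{lem}\label{Egorov}
For $g\in\D^+$,
\[
(U_t^H)^*Q(g)U_t^H=Q(g\circ\varphi^H_t)+O(\hbar).
\]
This remains true if the generator is changed by a self-adjoint term $\hbar Q(k)+O(\hbar^2)$, with $k\in\D$. In particular, $U^H_t$ takes vectors concentrated at $x$ to vectors concentrated at $\varphi_t^H(x)$.
\end{lem}
\begin{proof}
Let $g_\tau:=g\circ\varphi_t^H\circ(\varphi^H_\tau)^{-1}$, so that $\partial_\tau g_\tau+\{g_\tau,H_\tau\}=0$. By \eqref{Dirac}, the $\tau$-derivative of $(U^H_\tau)^*Q(g_\tau)U^H_\tau$ is $O(\hbar)$. Integrate from $0$ to $t$. The extra term changes the commutator in this calculation only by $O(\hbar^2)$.
\end{proof}

Now let $H^s$, $0\leq s\leq1$, be a smooth family of Hamiltonians supported in a common compact set, with flows $\varphi^s_t$. Define $K^s_t$ by
\begin{equation}\label{variation}
K^s_t\circ\varphi^s_t=\int_0^t(\partial_sH^s_\tau)\circ\varphi^s_\tau\,d\tau .
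\end{equation}
Then $\partial_tK+\{K,H\}=\partial_sH$, and the usual variation formula for flows reads $\partial_s\varphi^s_t=X_{K^s_t}\circ\varphi^s_t$. The \emph{variation} of the family is the Hamiltonian $V_s:=K^s_1$, with $s$ as its time parameter. Its flow satisfies $\varphi^V_s\circ\varphi_1^0=\varphi^s_1$.

The next lemma is the reason for requiring second order.
\begin{lem}\label{Homotopy}
For any $x\in M$,
\[
U^{H^1}\sim_xU^VU^{H^0}.
\]
If $\varphi^0_1(x)=x$ and all $V_s$ vanish on a fixed neighborhood of $x$, then $U^{H^1}\sim_xU^{H^0}$.
\end{lem}
\begin{proof}
Let $U:=U_t^{H^s}$ and $R:=i\hbar\,\partial_sU-Q(K)U$. Then $R=0$ at $t=0$, and
\begin{align*}
i\hbar\,\partial_t(U^*R)&=U^*\bigl(i\hbar\,Q(\partial_sH-\partial_tK)-[Q(K),Q(H)]\bigr)U\\
&=-i\hbar^2\,U^*Q(B(K,H))U+o(\hbar^2)
\end{align*}
by \eqref{Dirac}. By Lemma~\ref{Egorov}, at $t=1$ this gives
\[
U^*R=-\hbar\,Q(b_s)+o(\hbar),\qquad b_s:=\int_0^1B(K^s_t,H^s_t)\circ\varphi^s_t\,dt .
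\]
So $Y_s:=(U^V_s)^*U^{H^s}$ satisfies $\partial_sY_s=iY_sQ(b_s)+o(1)$. If $\psi$ is concentrated at $x$, then $\partial_s(Y_s\psi)=ib_s(x)Y_s\psi+o(1)$, uniformly in $s$. This proves the first claim, with $\mu=\exp i\int_0^1b_s(x)\,ds$.

For the second claim, choose $\chi\in\D$ with $\chi(x)=1$, supported where the $V_s$ vanish. The $C_j$ are local, so $Q(V_s)Q(\chi)=o(\hbar)$. Hence $\partial_s[(U^V_s)^*Q(\chi)]=o(1)$, and $U^V$ asymptotically fixes every vector concentrated at $x$. Apply this to $U^{H^0}\psi$.
\end{proof}

Homotopy cannot remove a full rotation in a Darboux plane. To handle that, I need to know that a harmonic oscillator has the expected spectrum. The zero set of the oscillator Hamiltonian extends outside the coordinate chart, where nothing is known, so the usual ladder argument has to be localized. I do this by applying a single step of the ladder to a ground state.

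\begin{lem}\label{Oscillator}
Let $(q,p,w)$ be coordinates centered at $x$, where $q$ and $p$ are single functions with $\{q,p\}=1$ that Poisson commute with the remaining coordinates $w$. If $z\in\D$ equals $(q+ip)/\sqrt2$ near $x$, then
\[
\exp\bigl(-2\pi i\,Q(\abs z^2)/\hbar\bigr)\sim_x1 .
\]
\end{lem}
\begin{proof}
Let $\Omega$ be a product of a small disc in $(q,p)$ and a small ball in $w$, on which $z=(q+ip)/\sqrt2$. The flow of $\abs z^2$ rotates $\Omega$ with period $2\pi$. Put $a:=Q(z)$. Then
\begin{equation}\label{ccr}
a^*a=Q(\abs z^2)+\hbar Q(k)+O(\hbar^2),\qquad[a,a^*]=\hbar Q(e)+O(\hbar^2),
\end{equation}
where $k,e\in\D$ are real and $e=1$ on $\Omega$.

Let $W_t:=\exp(-ita^*a/\hbar)$ and $U_t:=\exp(-itQ(\abs z^2)/\hbar)$. Then $\partial_t(W_t^*U_t)=iW_t^*Q(k)U_t+O(\hbar)$. If $\psi$ is concentrated at $x$, then so is $U_t\psi$, and hence $W_t^*U_t\psi=e^{itk(x)}\psi+o(1)$. It therefore suffices to prove that $W:=W_{2\pi}$ satisfies $W\psi=\psi+o(1)$.

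\smallskip
\emph{Step 1: commutators.}
Choose a rotation invariant $\chi\in C^\infty_c(\Omega)$, with $0\leq\chi\leq1$ and $\chi=1$ on an open neighborhood $\Omega'$ of $x$. Define
\[
Y:=(1-W)^*(1-W)=2-W-W^*,\qquad F:=Q(\chi)YQ(\chi).
\]
Note that $0\leq F\leq4+o(1)$.

Lemma~\ref{Egorov} applies to $W_t$, and the flow at time $\pm2\pi$ is the identity on $\Omega$. So $Q(\chi)W^{\pm1}Q(g)=Q(\chi g)W^{\pm1}+O(\hbar)$ for $g\in\D^+$. It follows that
\begin{equation}\label{commute}
Q(\chi)Y,\ \ YQ(\chi)\ \text{ and }\ F\ \text{ commute with $Q(g)$ up to }O(\hbar).
\end{equation}

Let $W'_t:=\exp(-it(aa^*-\hbar)/\hbar)$ and $Y':=2-W'_{2\pi}-W'_{-2\pi}$. The identity $a(a^*a)=(aa^*)a$ gives $aY=Y'a$. By \eqref{ccr} and Duhamel's formula,
\[
W_t-W'_t=i\int_0^tW_\tau\,Q(e-1)\,W'_{t-\tau}\,d\tau+O(\hbar).
\]
Now $Q(\chi)$ commutes with $W_\tau$ up to $O(\hbar)$, and $Q(\chi)Q(e-1)=O(\hbar)$. So there is a constant $C$ such that
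\begin{equation}\label{relative}
Q(\chi)[Y,a]=Q(\chi)(Y-Y')\,a,\qquad\norm{Q(\chi)(Y-Y')}\leq C\hbar .
\end{equation}

\smallskip
\emph{Step 2: a ground state.}
Let $\rho:=\chi\abs w^2+1-\chi\in\D^+$ and $v:=\abs z^2+\rho$. On $M^+$, the nonnegative function $v$ vanishes only at $x$. Fix $\kappa>0$ so small that $4C\kappa<1$, $4\kappa<1$, and $\{v\leq4\kappa\}\subset\Omega'$. Define
\[
Z:=a^*a+Q(\rho)-\kappa F=Q(v)-\kappa F+O(\hbar).
\]
Let $E$ be the minimum of the spectrum of $Z$. A state attaining this minimum gives a unit vector $\psi_0$ with $Z\psi_0=E\psi_0$.

I claim that $E\geq-o(1)$. To prove this, it is enough to consider values of $\hbar$ for which $E\leq0$.

First,
\begin{equation}\label{tail}
Q(g)\psi_0=O(\hbar)\quad\text{if $g\in\D^+$ vanishes on }\Omega'.
\end{equation}
Indeed, by adding a bump function supported in $\Omega'$, change $v$ to a function $v'>4\kappa$ with $v'g=vg$. By \eqref{positive}, the operator $Z':=Q(v')-\kappa F-E$ is bounded below by a positive constant for small $\hbar$. By \eqref{commute},
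\[
Z'Q(g)\psi_0=(Z-E)Q(g)\psi_0+O(\hbar)=[Z,Q(g)]\psi_0+O(\hbar)=O(\hbar),
\]
which proves \eqref{tail}. This estimate applies to $1-e$, $1-\chi$, $\{\rho,z\}$ and $\{\chi,z\}$.

\smallskip
\emph{Step 3: lowering.}
Since $Z\geq E$,
\begin{equation}\label{ground}
0\leq\langle a\psi_0,(Z-E)a\psi_0\rangle=\langle a\psi_0,[Z,a]\psi_0\rangle .
\end{equation}
Consider the three terms of $Z$. By \eqref{ccr} and \eqref{tail}, and because $a$ commutes with $Q(1-e)$ up to $O(\hbar)$,
\[
[a^*a,a]\psi_0=-[a,a^*]a\psi_0=-\hbar\,a\psi_0+O(\hbar^2).
\]
By \eqref{Dirac} and \eqref{tail}, $[Q(\rho),a]\psi_0=O(\hbar^2)$. Finally,
\[
[F,a]=[Q(\chi),a]\,YQ(\chi)+Q(\chi)[Y,a]Q(\chi)+Q(\chi)Y\,[Q(\chi),a].
\]
Here $[Q(\chi),a]=i\hbar Q(\{\chi,z\})+O(\hbar^2)$. So by \eqref{commute} and \eqref{tail}, the first and last terms are $O(\hbar^2)$ on $\psi_0$. By \eqref{relative}, the middle term on $\psi_0$ has norm at most
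\[
C\hbar\norm{aQ(\chi)\psi_0}\leq2C\hbar\norm{a\psi_0}+O(\hbar^2).
\]
Substituting into \eqref{ground} gives
\[
0\leq-\hbar(1-2C\kappa)\norm{a\psi_0}^2+O(\hbar^2)\norm{a\psi_0},
\]
and therefore $\norm{a\psi_0}=O(\hbar)$.

Because $\abs{1-e^{i\theta}}^2\leq2\abs\theta$, we have $Y\leq4\pi a^*a/\hbar$. Thus $\langle\psi_0,Y\psi_0\rangle=O(\hbar)$. Since $Q(\chi)\psi_0=\psi_0+O(\hbar)$, also $\langle\psi_0,F\psi_0\rangle=O(\hbar)$. With \eqref{positive}, this gives $E=\langle\psi_0,Z\psi_0\rangle\geq-o(1)$, as claimed.

If $\psi$ is concentrated at $x$, then
\[
-o(1)\leq\langle\psi,Z\psi\rangle=-\kappa\norm{(1-W)\psi}^2+o(1).
\]
So $W\psi=\psi+o(1)$.
\end{proof}

\section{The Obstruction}
\label{Obstruction}
Let $x$ be a regular point whose leaf has dimension $2r>0$. Choose coordinates $(\zeta,c)$ centered at $x$, where $\zeta=(q,p)\in\R^{2r}$ are Darboux coordinates and $c$ are Casimirs.

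Call a Hamiltonian $H$ a \emph{loop at $x$} if $\varphi^H_t(x)=x$ for all $t$, and $\varphi^H_1$ is the identity near $x$. The trajectory $\gamma$ of a point $y$ near $x$ is then a closed curve in the chart, along which $c$ is constant. Its \emph{action} is
\[
\mathcal A_H(y):=\int_0^1H_t(\gamma(t))\,dt-\oint_\gamma p\cdot dq .
\]
By Hamilton's principle, this integral is stationary under variations of $\gamma$ within the leaf. Consequently, $\mathcal A_H$ depends only on $c$, and for a smooth family of loops,
\begin{equation}\label{Hamilton}
\partial_s\mathcal A_{H^s}=\int_0^1(\partial_sH^s_t)\circ\varphi^s_t\,dt .
\end{equation}

\begin{lem}\label{Loop}
If $H$ is a loop at $x$, and $h\in\D$ is real and equals $\mathcal A_H$ near $x$, then
\[
U^H\sim_x\exp(-iQ(h)/\hbar).
\]
\end{lem}
\begin{proof}
Near $x$, the flow has the form $(\zeta,c)\mapsto(\phi_t(\zeta,c),c)$, with $\phi_t(0,0)=0$. The maps
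\[
\phi^\lambda_t(\zeta,c):=\lambda^{-1}\phi_t(\lambda\zeta,\lambda^2c)
\]
depend smoothly on $\lambda\in[0,1]$. They are symplectic in $\zeta$, vanish at the origin, and equal $\zeta$ at $t=0$ and $t=1$. At $\lambda=0$ they form a loop in $\mathrm{Sp}(2r,\R)$. That loop is smoothly homotopic, with fixed endpoints, to $m$ full rotations of the $(q_1,p_1)$ plane, for some $m\in\Z$.

Let $z\in\D$ equal $(q_1+ip_1)/\sqrt2$ near $x$. Let $\beta_1$ and $\beta_2$ be bump functions of integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$. Define
\[
H'_t:=\beta_1(t)\,h+2\pi m\,\beta_2(t)\abs z^2 .
\]
Since $h$ is a Casimir near $x$, the flow of $H'$ near $x$ consists of those $m$ rotations. Full rotations have action $0$, so $\mathcal A_{H'}=h$ near $x$. By Lemma~\ref{Oscillator},
\[
U^{H'}=e^{-2\pi imQ(\abs z^2)/\hbar}\,e^{-iQ(h)/\hbar}\sim_xe^{-iQ(h)/\hbar}.
\]
It remains to show that $U^H\sim_xU^{H'}$.

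We have a smooth homotopy, with parameter $s\in[0,1]$, from the flow of $H$ to that of $H'$ near $x$. It passes through loops of local diffeomorphisms that fix $x$, preserve $c$, and are symplectic in $\zeta$. On a small product of balls around $x$, these loops are generated by functions $G^s_t$, smooth in all variables. We are free to add any function of $(s,t,c)$. Use this freedom to arrange first that $G^0=H$ and $G^1=H'$, and then that every $G^s$ has action $h$. The second adjustment vanishes at $s=0$ and $s=1$.

With a cutoff $\chi$ equal to $1$ near $x$, put
\[
H^s:=\chi\,G^s+(1-\chi)\bigl((1-s)H+sH'\bigr).
\]
This is a family of Hamiltonians from $H$ to $H'$. Each is a loop at $x$ with action $h$, on a common neighborhood of $x$. By \eqref{variation} and \eqref{Hamilton}, the variation of this family vanishes near $x$. Lemma~\ref{Homotopy} completes the proof.
\end{proof}

This leads to the Bohr--Sommerfeld rule.
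\begin{thm}\label{BS}
Consider any second order strict deformation quantization of a Poisson manifold. Let $x$ be a regular point and $\sigma$ a $2$-sphere in its leaf, based at $x$. If $h\in\D$ is real and equals the area function $S_\sigma$ near $x$, then there is a constant $\beta\in\R$ such that
\[
\varrho_\hbar\bigl(e^{iQ(h)/\hbar}\bigr)\longrightarrow e^{i\beta}
\]
for every family of states concentrated at $x$.
\end{thm}
\begin{proof}
If the leaf is a point, then $h$ vanishes near $x$, and the claim follows from Lemma~\ref{Homotopy} for the family $H^s=sh$. So assume that it is not.

Represent $\sigma$ by a smooth map $\sigma(s,t)$ from the unit square into the leaf, equal to $x$ near the boundary. Choose a right inverse of $\sharp$ over the leaf, and use it to lift $\partial_t\sigma$ to covectors. By a partition of unity, there is a smooth family of Hamiltonians $H^s$ having these covectors as differentials along $\sigma$, with $H^0=H^1=0$. Then $\varphi^s_t(x)=\sigma(s,t)$.

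Let $V$ be the variation of this family. Its flow is $\varphi^V_s=\varphi^s_1$. This fixes $x$ and is the identity at $s=1$, so $V$ is a loop at $x$. By Lemma~\ref{Homotopy}, $U^V\sim_x1$.

I claim that $\mathcal A_V=S_\sigma$ near $x$. For $y$ near $x$, the map $\Phi(s,t):=\varphi^s_t(y)$ takes the square into the leaf of $y$. Three sides go to $y$, and the fourth is the small loop $\gamma(s)=\varphi^V_s(y)$. Use \eqref{variation}, and integrate by parts in $s$ using $H^0=H^1=0$:
\[
\int_0^1V_s(\gamma(s))\,ds=\iint(\partial_sH)\circ\Phi=-\iint dH(\partial_s\Phi)=\iint\omega(\partial_s\Phi,\partial_t\Phi).
\]
The remaining term of the action, $-\oint_\gamma p\cdot dq$, is the area of the cone on $\gamma$ with vertex $y$ in the Darboux chart. The square and the cone together form a sphere $\sigma_y$, which depends smoothly on $y$ and reduces to $\sigma$ at $y=x$. This proves the claim.

By Lemma~\ref{Loop}, $\exp(-iQ(h)/\hbar)\sim_xU^V\sim_x1$.
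\end{proof}

\begin{thm}\label{Integrable}
If a Poisson manifold has a second order strict deformation quantization with Planck resolution, then it is integrable.

More precisely, in any second order quantization, if $x$ is regular and $\xi\in N_x$, then there is a real $h\in\D$, which is a Casimir near $x$, such that
\[
dh_x=\xi\quad\text{and}\quad\delta(h,x)\geq2\pi .
\]
\end{thm}
\begin{proof}
By (M3), $\xi=dS_\sigma(x)$ for some $\sigma$. Take $h$ and $\beta$ as in Theorem~\ref{BS}. Let $\lambda(\hbar)$ be a point of $\hbar(\beta+\pi+2\pi\Z)$ nearest to $h(x)$, and put $D:=(Q(h)-\lambda)/\hbar$.

For any family of states concentrated at $x$, $\varrho_\hbar(e^{iD})\to-1$. Hence $\varrho_\hbar(\abs{1+e^{iD}})\to0$. The inequality $t^2\geq\pi^2(1-\abs{1+e^{it}})$ holds for all real $t$, so $\liminf\varrho_\hbar(D^2)\geq\pi^2$. This shows that $\delta(h,x)\geq2\pi$.

Suppose that the quantization has Planck resolution, with constant $C$ on a compact set $K$. Then at regular points of $K$, every nonzero $\xi\in N_x$ satisfies $\abs\xi\geq2\pi/C$. By Lemma~\ref{Regular}, $M$ is integrable.
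\end{proof}

\section{Lie Algebroids}
\label{Converse}
First, here is a general source of Planck resolution. Let $\Op$ denote semiclassical Weyl quantization on $\R^k$, and let $C^\infty_b$ be the space of symbols with all derivatives bounded. I will use the composition formula and Egorov's theorem for these operators \cite[Chs.~4 and 11]{zwo}. Unit vectors $u(\hbar)\in L^2(\R^k)$ are \emph{microlocalized} in a compact set $\Gamma\subset T^*\R^k$ if $\Op(b)u=O(\hbar^\infty)$ for every $b\in C_b^\infty$ that vanishes near $\Gamma$.

\begin{definition}
A quantization is \emph{locally pseudodifferential} if each point of $M$ is in the image of a Poisson submersion $\tau:\mathcal U\to M$, from an open set $\mathcal U\subseteq T^*\R^k$, with the following property. There are representations of the $A_\hbar$ on Hilbert spaces $\Hi_\hbar$, and isometries $J_\hbar:L^2(\R^k)\to\Hi_\hbar$, such that for each real $f\in\D$ and compact $\Gamma\subset\mathcal U$,
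\[
Q(f)Ju=J\Op(\ell+\hbar r_\hbar)u+o(\hbar)
\]
for all $u$ microlocalized in $\Gamma$. Here $\ell$ and $r_\hbar$ are real symbols, bounded in $C^\infty_b$, and $\ell=f\circ\tau$ near $\Gamma$.
\end{definition}
The set $\mathcal U$ may be arbitrarily small, and no completeness is required. For example, $\mathcal U$ could be a piece of the local symplectic groupoid, near the zero section of $T^*M$. The condition then asks that left multiplication by $f$ be pseudodifferential at frequencies up to a small multiple of $1/\hbar$.

The following is a standard quasimode construction.
\begin{lem}\label{Quasimode}
Let $P=\Op(\ell+\hbar r_\hbar)$, with $\ell$ and $r_\hbar$ real and bounded in $C_b^\infty$. Let $\Gamma$ be an embedded segment of a nonconstant trajectory of $X_\ell$, of duration $2T$, on which $\ell=\ell_0$. For any real $\lambda(\hbar)\to\ell_0$, there are unit vectors $u$, microlocalized in $\Gamma$, with
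\[
\norm{(P-\lambda)u}\leq\bigl(2/T+o(1)\bigr)\hbar .
\]
\end{lem}
\begin{proof}
Let $u_0$ be the Gaussian coherent state at the midpoint of $\Gamma$. Choose a real $b\in C^\infty_c(-1,1)$ with $\norm{b'}_2<2\norm b_2$, and define
\[
u_E:=\int b(t/T)\,e^{-it(P-E)/\hbar}u_0\,dt .
\]
By Plancherel's theorem,
\[
\int\norm{u_E}^2dE=2\pi\hbar T\norm b_2^2,\qquad\int\norm{(P-E)u_E}^2dE=2\pi\hbar^3T^{-1}\norm{b'}_2^2 .
\]
After normalization, $\norm{u_E}^2dE$ is the spectral measure of $P$ in $u_0$, smoothed at scale $\hbar$. Since $\norm{(P-\ell_0)u_0}=O(\hbar^{1/2})$, all but $o(1)$ of its mass is within $\hbar^{1/3}$ of $\ell_0$. So there is some $E=\ell_0+O(\hbar^{1/3})$ with
\[
(2\hbar/T)^2\norm{u_E}^2-\norm{(P-E)u_E}^2\geq c\,\hbar^3,
\]
for a constant $c>0$. In particular, $\norm{u_E}^2$ is at least a positive multiple of $\hbar$. By Egorov's theorem, $u_1:=u_E/\norm{u_E}$ is microlocalized in $\Gamma$, and $\norm{(P-E)u_1}\leq2\hbar/T$.

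Choose a real, compactly supported $\theta$ with $\{\theta,\ell\}=1$ near $\Gamma$. Put $\epsilon:=\lambda-E\to0$ and $u:=e^{i\epsilon\Op(\theta)/\hbar}u_1$. This is still microlocalized in $\Gamma$. On such vectors, $\frac i\hbar[P,\Op(\theta)]=1+O(\hbar)$. Integrating this gives
\[
(P-\lambda)u=e^{i\epsilon\Op(\theta)/\hbar}(P-E)u_1+O(\epsilon\hbar).\qedhere
\]
\end{proof}

\begin{prop}\label{Resolution}
A locally pseudodifferential quantization has Planck resolution.
\end{prop}
\begin{proof}
It suffices to work over a small compact set $K$ in a coordinate chart, over which $\tau$ has a smooth section. Let $x\in K$, and let $f$ be a Casimir near $x$ with $df_x\neq0$.

Since $\tau$ is Poisson, $X_{f\circ\tau}$ is tangent to the fiber $\tau^{-1}(x)$. On that fiber it equals $X_{f_1\circ\tau}$, where $f_1$ is the linear function of the coordinates with the same differential at $x$. Since $\tau$ is a submersion, the vector fields $X_{f_1\circ\tau}$ with $\abs{df_x}=1$ form a compact family, none of which vanishes near the section. So there is $c>0$, depending only on $K$, such that the trajectory of $X_{f\circ\tau}$ through the section at $x$ is embedded in $\mathcal U$ for $\abs t\leq c/\abs{df_x}$.

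Apply Lemma~\ref{Quasimode} to this segment. The segment lies in $\tau^{-1}(x)$, so the vectors $Ju$ are concentrated at $x$. Hence $\delta(f,x)\leq4\abs{df_x}/c$.
\end{proof}

With Theorem~\ref{Integrable}, this gives the following.
\begin{cor}\label{PsiDO}
A Poisson manifold with a locally pseudodifferential, second order strict deformation quantization is integrable.
\end{cor}

\begin{thm}\label{Algebroid}
Let $E\to N$ be a Lie algebroid, and give $E^*$ its linear Poisson structure. The following are equivalent.
\begin{enumerate}
\item $E$ is the Lie algebroid of a Lie groupoid.
\item $E^*$ has a locally pseudodifferential strict deformation quantization of infinite order, with $I=[0,1]$.
\item $E^*$ has a second order strict deformation quantization with Planck resolution.
\end{enumerate}
\end{thm}
\begin{proof}
(2) implies (3) by Proposition~\ref{Resolution}.

Assume (3). By Theorem~\ref{Integrable}, the Lie algebroid $T^*(E^*)$ is integrable. The zero section of $E^*$ is coisotropic, and its conormal bundle is a Lie subalgebroid isomorphic to $E$. A Lie subalgebroid of an integrable Lie algebroid is integrable \cite{m-m}. This proves (1).

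That (1) implies (2) is essentially the construction of \cite{l-r}, in the calculus of \cite{n-w-x}. I will recall it, to check that it has the properties required here.

Let $\G$ integrate $E$, and let $d:=\operatorname{rank}E$. Its source fibers $\G_n$ are Hausdorff. A metric on $E$ gives right invariant measures on them. Choose a tubular neighborhood $\exp$ of the units, taking a neighborhood of $0\in E_n$ into $\G_n$. Choose a cutoff $\kappa$ in its domain, equal to $1$ near the zero section and with support proper over $N$. For $f\in C^\infty_c(E^*)$, let $\check f$ be its fiberwise inverse Fourier transform, and define
\[
k_f(\exp\xi):=\kappa(\xi)\,\hbar^{-d}\check f(\xi/\hbar),\qquad(P_\hbar(f)u)(\gamma):=\int k_f(\gamma\gamma'^{-1})u(\gamma')\,d\gamma' ,
\]
where $k_f$ is extended by zero and the integral is over the source fiber of $\gamma$. By the Schur test and right invariance, $P_\hbar(f)$ is bounded on $L^2(\G)$ by a Schwartz seminorm of $\check f$, uniformly for $0<\hbar\leq1$. For the same reason it is norm continuous in $\hbar>0$.

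Up to $O(\hbar^\infty)$, the kernel of $P_\hbar(f)P_\hbar(g)$ at $\exp\hbar\xi$ is
\[
\hbar^{-d}\int\check f\bigl(\hbar^{-1}\exp^{-1}[\exp(\hbar\xi)\exp(\hbar\eta)^{-1}]\bigr)\,\check g(\eta)\,j(\hbar\eta)\,d\eta,
\]
where $j$ is a Jacobian with $j(0)=1$. Only $\abs\xi,\abs\eta\leq\hbar^{-1/4}$ contributes, since $\check f$ and $\check g$ decay rapidly. The argument of $\check f$ is smooth in $\hbar$ and equals $\xi-\eta$ at $\hbar=0$, and its Taylor coefficients are polynomial in $\xi$ and $\eta$. Taylor's formula, followed by a Fourier transform, therefore gives \eqref{order} to all orders, with bidifferential coefficients. The remainders are bounded by the Schur test. The antisymmetric part of the first coefficient is the linear Poisson bracket \cite{l-r}, for the appropriate sign in the Fourier transform.

In the same way, $P_\hbar(\bar f)^*$ has an expansion $P_\hbar(f+\hbar D_1f+\cdots)$ with differential operators $D_j$. So
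\[
Q_\hbar(f):=\tfrac12\bigl(P_\hbar(f)+P_\hbar(\bar f)^*\bigr)
\]
is $*$-linear and also satisfies \eqref{order} to all orders.

Take a chart of $\G$ at a unit, in which the source map is a projection. In this chart, $Q_\hbar(f)$ is a semiclassical pseudodifferential operator with principal symbol $f\circ\tau$. Here $\tau:T^*\G\to E^*$ restricts a covector to the source fiber and right translates it to a unit. This is a surjective submersion, already over the units, and comparing commutators shows that it is Poisson. So $Q$ is locally pseudodifferential, with $J$ given by the chart.

Finally, coherent states in these charts show that $\liminf\norm{Q_\hbar(f)}\geq\sup\abs f$. The reverse bound on $\limsup$ holds because $Q$ is a $*$-homomorphism modulo $o(1)$, and $\D^+$ is closed under square roots of strictly positive functions. So the C*-algebras generated by the images of the $Q_\hbar$ form a continuous field over $[0,1]$, with fiber $C_0(E^*)$ at $0$.
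\end{proof}

\section{Remarks}
Theorem~\ref{Algebroid} gives a characterization of integrability for every Poisson manifold. Take $E=T^*M$. Then $M$ is integrable if and only if $TM$, with the tangent lift of the Poisson structure, has a second order quantization with Planck resolution.

Whether $M$ itself must then have such a quantization is not settled here. The set $I$ would certainly have to be restricted, as the sphere shows \cite{haw1}.
\medskip

The example in Section~\ref{Example} has discrete monodromy groups, which only fail to be uniformly discrete. Without Planck resolution, not even discreteness is necessary. Let $M=(S^2)^3\times J$, where $J$ is the cone $\alpha_1^2+\alpha_2^2=\alpha_3^2$ in the positive octant, and give the spheres areas $2\pi\alpha_j$. The monodromy group is generated by the $2\pi\,d\alpha_j$, so it is not discrete when $\alpha_1/\alpha_3$ is irrational. However, \eqref{sum} still works if the sum is taken over Pythagorean triples, because they span a dense set of rays in $J$. Such a quantization exists for an arithmetic reason, and Planck resolution rules it out.
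\medskip

The proof of Theorem~\ref{Integrable} uses less than Planck resolution. It only needs the following, locally uniformly in $x$: if $f$ is a Casimir near $x$, and $df_x$ is small but not zero, then $e^{iQ(f)/\hbar}$ does not act asymptotically as a scalar on the vectors concentrated at $x$. This is a ``no small subgroups'' condition on the quantum evolution. Any other axiom that implies it will also imply integrability.

\end{document}
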